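\documentclass[11pt]{amsart}
\usepackage[lmargin=1.2in,rmargin=1.2in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uS}{u_{\mathcal S}}
\newcommand{\KS}{K_{\mathcal S}}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\title[Local solvability for prescribed negative Gauss curvature]{On the local solvability of the \\ prescribed negative Gauss curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Figalli and Kehle that, on a lens-shaped domain in $\mathbb R^n$ with $n\geq 2$, every small perturbation of the Gauss curvature of a graph with Lorentzian Hessian is attained by a graph with the same Cauchy data, which depends smoothly on the perturbation. We solve the Monge--Amp\`ere equation for the second time derivative and truncate it to an ordinary differential equation. One energy inequality then gives existence, regularity and smooth dependence. The proof needs no Nash--Moser iteration, no tame estimates, no reduction to a quasilinear system, and no existence theorem for hyperbolic equations.
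\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Negative Gauss curvature is subject to strong global obstructions. By the theorems of Hilbert \cite{Hilbert} and Efimov \cite{Efimov}, the curvature of a complete surface immersed in $\mathbb R^3$ cannot stay below a negative constant, whereas Hong \cite{Hong} constructed complete surfaces when the curvature decays suitably. Much less is known in higher dimensions. Figalli and Kehle \cite{FK} studied the problem for graphs in every dimension $n\geq 2$, and their main theorem solves it locally near a given graph. This theorem is the subject of the present paper.

The graph of a function $u$ of $n$ variables has Gauss curvature
\begin{align*}
\Psi(u):=\frac{\det D^2u}{(1+|Du|^2)^{\frac{n+2}{2}}}.
\end{align*}
Fix a smooth graph $\mathcal S=\operatorname{graph}(\uS)$ whose Hessian $m:=D^2\uS$ has signature $(-,+,\dots,+)$, and let $\KS:=\Psi(\uS)<0$. Given a small function $\eta$, we want to solve the Cauchy problem for the hyperbolic Monge--Amp\`ere equation
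\begin{align}\label{eq:main}
\Psi(u)=\KS+\eta .
\end{align}
The inverse of the linearized operator gains only one derivative, while $\Psi$ costs two. Hence the implicit function theorem does not apply.

There are two established ways around this difficulty. The proof in \cite{FK} solves the linearized equation, derives tame estimates for it, and invokes the Nash--Moser theorem of \cite{Hamilton}. The alternative, suggested in a remark of \cite{FK} and classical for fully nonlinear hyperbolic equations, is to differentiate \eqref{eq:main} into a quasilinear system, see \cite{Dionne} and \cite[Chapter 16]{Taylor}. One then has to construct smooth solutions of the system, show that they come from solutions of \eqref{eq:main}, and prove smooth dependence on $\eta$.

Our approach is to apply the Galerkin method to the scalar equation itself. The reason this works is a count of derivatives. If \eqref{eq:main} is differentiated $l\geq 2$ times, the result is a wave equation for $D^lu$ whose source contains derivatives of $u$ of order at most $l+1$, and these are exactly what the energy of $D^lu$ controls. So the nonlinear equation loses no derivatives, and neither does a truncation that commutes with differentiation. We consider the linearized equation only after all derivatives of the solution have been bounded, when a loss no longer matters.

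The individual ingredients are classical. Galerkin schemes in high Sobolev norms were used by Temam \cite{Temam} and by Kato and Lai \cite{KatoLai}, and Kato \cite{Kato} showed, for periodic problems, that nonlinear a priori estimates can replace Nash--Moser iteration. The closest model for our argument is the mollifier construction for quasilinear equations in \cite[Chapter 16]{Taylor}. We refer to \cite[Chapter I]{Sogge} for the way of distributing derivatives in Proposition~\ref{prop:nonlinear}, and to \cite{IT} for a general approach to fully nonlinear evolutions by paradifferential calculus.

Our aim is to show that these ingredients, used directly on \eqref{eq:main}, give a short proof of the whole theorem, including smooth dependence. Besides calculus, ordinary differential equations and the Arzel\`a--Ascoli theorem, we use only Seeley's extension operator and the basic facts on Sobolev spaces recalled in Section~\ref{sec:energy}.

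\section{The prescribed negative Gauss curvature problem as an evolution equation}\label{sec:evolution}

Let $\Sigma_0\subset\mathbb R^n$ be a smooth compact hypersurface with boundary. Throughout, $\Omega\subset\mathbb R^n$ is the image of a smooth diffeomorphism $\varphi\colon[0,1]\times\Sigma_0\to\Omega$ such that $\varphi(0,\cdot)$ is the identity and every leaf $\Sigma_t:=\varphi(t,\Sigma_0)$ is spacelike, that is, $m|_{\Sigma_t}$ is positive definite. All the domains considered in \cite{FK} are of this kind.

To avoid boundary terms we work on the double $M$ of $\Sigma_0$, a closed manifold of dimension $n-1$. We fix any Riemannian metric on $M$, with connection $\nabla$ and Laplacian $\Delta$, and set $Q:=[0,1]\times M$. For a function $v(t,y)$ on $Q$ we write
\begin{align*}
Jv:=(v_t,\ \nabla v,\ \nabla v_t,\ \nabla^2v).
\end{align*}
We will consider functions $G(t,y,p,e)$, where $p$ stands for the value of $Jv$ at $(t,y)$ and $e$ for that of $\eta$. The partial derivatives
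\begin{align*}
A:=\frac{\partial G}{\partial(\nabla^2v)},\qquad B:=\frac{\partial G}{\partial(\nabla v_t)}
\end{align*}
are a symmetric contravariant $2$-tensor and a vector at $y$. By $A\geq\rho$ we mean that $A(\omega,\omega)\geq\rho|\omega|^2$ for all covectors $\omega$.

\begin{proposition}\label{prop:form}
There exist an embedding $\Omega\subset Q$ that sends $\Sigma_0$ into $\{t=0\}$, a continuous linear extension operator $\Ext\colon C^\infty(\Omega)\to C^\infty(Q)$, a number $\rho>0$, and a smooth function $G(t,y,p,e)$, defined for $(t,y)\in Q$ and $|p|,|e|\leq\rho$, such that
\begin{align}\label{eq:structure}
G(t,y,0,0)=0,\qquad A\geq\rho,
\end{align}
and the following holds. If $v,\eta\in C^\infty(Q)$ satisfy $|Jv|,|\eta|\leq\rho$ and
\begin{align}\label{eq:evolution}
v_{tt}=G(t,y,Jv,\eta),
\end{align}
then $u=\uS+v$ solves \eqref{eq:main} in $\Omega$.
\end{proposition}

\begin{proof}
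First identify $\Omega$ with $[0,1]\times\Sigma_0\subset Q$ through $\varphi$. Seeley \cite{Seeley} gives a linear operator that extends smooth functions from a half space to the whole space, acts only in the normal variable, and is bounded in every $C^k$ norm. Using it in a collar of $\partial\Sigma_0$, with a cut-off, we obtain $\Ext$.

As the leaves are spacelike, there is a vector field $\partial_t+\beta$ on $\Omega$, with $\beta$ tangent to $M$, that is $m$-orthogonal to them. Extend $\beta$ to a smooth time-dependent vector field on $M$, and let $\psi_t$ be its flow. The diffeomorphism $(t,y)\mapsto(t,\psi_t(y))$ of $Q$ carries $\partial_t$ to $\partial_t+\beta$. We pull back $\Omega$ and $\Ext$ by this map, and then have
\begin{align*}
m=-\ell^2\,\dd t^2+h\qquad\text{on }\Omega,
\end{align*}
where $\ell>0$ and $h$ is a Riemannian metric on each leaf.

The Euclidean gradient $Dv$ is linear in $(v_t,\nabla v)$. Up to terms linear in $(v_t,\nabla v)$, the Euclidean Hessian $D^2v$ equals
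\begin{align*}
v_{tt}\,\dd t\otimes\dd t+\dd t\otimes\nabla v_t+\nabla v_t\otimes\dd t+\nabla^2v .
\end{align*}
Since the determinant is affine along rank-one directions, on $\Omega$ we can write
\begin{align*}
\Psi(\uS+v)-\KS=P(t,y,Jv)\,v_{tt}+R(t,y,Jv),
\end{align*}
with $P,R$ smooth and $R(t,y,0)=0$. By Jacobi's formula, the second order part of the linearization of this expression at $v=0$ is that of $\KS\operatorname{tr}(m^{-1}D^2v)$, namely $\KS(-\ell^{-2}v_{tt}+h^{-1}\cdot\nabla^2v)$. Thus $P(t,y,0)=-\KS\ell^{-2}>0$, and $G:=(e-R)/P$ is smooth for $(t,y)\in\Omega$ and small $p$. It turns \eqref{eq:main} into \eqref{eq:evolution}, and it satisfies
\begin{align}\label{eq:at-zero}
G=0\quad\text{and}\quad A>0\qquad\text{at }(p,e)=(0,0),
\end{align}
because $A=\ell^2h^{-1}$ there.

It remains to extend $G$ to all $(t,y)\in Q$. Near a point of $\Omega$, take any smooth extension and subtract its value at $(p,e)=(0,0)$. This changes nothing over $\Omega$, and \eqref{eq:at-zero} holds on a small enough neighborhood. Over $Q\setminus\Omega$, take $G:=\Delta v$, the trace of the last entry of $p$. Since \eqref{eq:at-zero} is preserved by convex combinations, we can glue finitely many of these functions by a partition of unity on $Q$. By compactness, \eqref{eq:structure} holds if $\rho$ is small.
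\end{proof}

\section{The nonlinear problem: Local analysis by Galerkin approximation}

\subsection{Local solvability: Theorem \ref{thm:main}}

We give $C^\infty(\Omega)$ and $C^\infty(Q)$ their Fr\'echet topologies, so a set is bounded if it is bounded in every $C^k$ norm. As in \cite{FK,Hamilton}, a map $\Phi$ is smooth if its iterated directional derivatives $\Phi^{(j)}(\eta;\zeta_1,\dots,\zeta_j)$ exist and are jointly continuous for all $j\geq0$.

\begin{theorem}[{\cite[Theorem 1]{FK}}]\label{thm:main}
Let $n\geq2$, and let $\uS$ and $\Omega$ be as above. There is a smooth map $\eta\mapsto u_\eta$, from a neighborhood of zero in $C^\infty(\Omega)$ into $C^\infty(\Omega)$, such that $u_0=\uS$ and
\begin{align*}
\Psi(u_\eta)=\KS+\eta\quad\text{in }\Omega,\qquad u_\eta=\uS\quad\text{and}\quad Du_\eta=D\uS\quad\text{on }\Sigma_0 .
\end{align*}
\end{theorem}

\begin{remark}
In \cite{FK} it is also assumed that $\Sigma_0$ is a Cauchy hypersurface for $\Omega$ and that the lateral boundary $\varphi([0,1]\times\partial\Sigma_0)$ is spacelike. Our proof uses neither assumption.
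\end{remark}

\begin{remark}
When these two assumptions hold, the classical uniqueness theorem for linear wave equations applies to the difference of two solutions that are $C^2$-close to $\uS$. Our solution map then agrees near zero with that of \cite{FK}. We will not need this fact.
\end{remark}

\subsection{An energy estimate for the truncated problem}\label{sec:energy}

Let $\Lambda:=1-\Delta$. We use three standard facts on the closed manifold $M$. The space $L^2(M)$ has an orthonormal basis of smooth eigenfunctions of $\Lambda$. For integers $s\geq0$, the norm $\|f\|_s:=\|\Lambda^{s/2}f\|_{L^2(M)}$ is equivalent to that of $H^s(M)$. Finally, $H^s(M)$ embeds in $C^l(M)$ if $s>l+\frac{n-1}2$.

Let $X_N$ be the span of the first $N$ eigenfunctions, and let $\Pi_N$ be the $L^2$-orthogonal projection onto it. Then $\Pi_N$ commutes with $\Lambda$ and does not increase any of the norms $\|\cdot\|_s$. For $\eta\in C^\infty(Q)$ with $|\eta|<\rho$, the truncated problem is
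\begin{align}\label{eq:galerkin}
v_{tt}=\Pi_N\,G(t,y,Jv,\eta),\qquad v(t)\in X_N,\qquad v(0)=v_t(0)=0 .
\end{align}
This is a smooth ordinary differential equation on the open set of $(v,v_t)\in X_N\times X_N$ where $\sup_M|Jv|<\rho$.

We measure its solutions with the energies
\begin{align*}
\E_k[v](t):=\|v(t)\|_{2k+1}+\|v_t(t)\|_{2k},
\end{align*}
which are nondecreasing in $k$ and satisfy $\E_k[v]=\E_0[\Lambda^kv]$. Fix an integer $k_0>\frac{n+5}2$. For $k\geq k_0$ we have $2k-3>k+\frac{n-1}{2}$, and so at each time
\begin{align}\label{eq:sobolev}
\|Jv\|_{H^{2k-1}(M)}\leq C_k\,\E_k[v],\qquad \|Jv\|_{C^k(M)}\leq C_k\,\E_{k-1}[v].
\end{align}
From now on constants may depend on $M$, $G$ and $\rho$. They never depend on $N$ or on the length $\tau\leq1$ of the time interval.

We begin with the usual energy inequality for the wave equation, which is not affected by the projection. In it we also allow $N=\infty$, with $X_\infty:=C^\infty(M)$ and $\Pi_\infty:=\mathrm{id}$.

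\begin{proposition}[Energy inequality]\label{prop:linear}
Let $A\geq\rho$ and $B$ be a symmetric tensor field and a vector field on $M$, depending on time, with norms at most $L$ in $C^1([0,\tau]\times M)$. Let $z$ be smooth on $[0,\tau]\times M$, with $z(t)\in X_N$ and $z(0)=z_t(0)=0$. If, for a constant $\delta\geq0$,
\begin{align}\label{eq:linear}
z_{tt}=\Pi_N\big(A\cdot\nabla^2z+B\cdot\nabla z_t+f\big),\qquad \|f\|_0\leq L\,\E_0[z]+\delta ,
\end{align}
then $\E_0[z]\leq C(L)\,\delta$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
The quantity $I(t):=\int_M\big(z_t^2+A(\nabla z,\nabla z)+z^2\big)$ is comparable to $\E_0[z]^2$. Since $z_t\in X_N$, the projection disappears when we multiply the equation by $z_t$ and integrate over $M$. Integrating by parts, we find
\begin{align*}
I'=\int_M\Big(A_t(\nabla z,\nabla z)-2z_t\,(\operatorname{div}A)\cdot\nabla z-(\operatorname{div}B)\,z_t^2+2z_t(f+z)\Big)\leq C(L)\,(I+\delta^2).
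\end{align*}
As $I(0)=0$, Gr\"onwall's inequality gives the claim.
\end{proof}

The next estimate is the heart of the proof. It says that, for the nonlinear problem, a bound on one energy implies a bound on the next.

\begin{proposition}[Nonlinear energy estimate]\label{prop:nonlinear}
Let $k\geq k_0$, and let $v$ solve \eqref{eq:galerkin} on $[0,\tau]$. If $\E_{k-1}[v]\leq L$ on $[0,\tau]$ and $\|\eta\|_{C^{2k}(Q)}\leq L$, then
\begin{align*}
\E_k[v]\leq C(k,L)\,\|\eta\|_{C^{2k}(Q)}\qquad\text{on }[0,\tau].
\end{align*}
\end{proposition}

\begin{proof}
In this proof $C$ depends on $k$ and $L$. Set $V:=(Jv,\eta)$, and evaluate $A$ and $B$ at $(t,y,V)$. By \eqref{eq:sobolev} we have $\|V\|_{C^k(M)}\leq C$ at each time. The equation then gives
\begin{align*}
\|v_{tt}\|_{C^1(M)}\leq C\|v_{tt}\|_k\leq C\|G(t,y,V)\|_k\leq C .
\end{align*}
Hence $V_t=(v_{tt},\nabla v_t,\nabla v_{tt},\nabla^2v_t,\eta_t)$ is bounded too, and $A,B$ are bounded by $C$ in $C^1([0,\tau]\times M)$.

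We claim that
\begin{align}\label{eq:chain}
\begin{gathered}
\Lambda^k\big[G(t,y,V)\big]=A\cdot\nabla^2\Lambda^kv+B\cdot\nabla\Lambda^kv_t+f,\\
\|f\|_0\leq C\big(\E_k[v]+\|\eta\|_{C^{2k}(Q)}\big).
\end{gathered}
\end{align}
It suffices to check this in finitely many charts, in which $\Lambda^k=\sum_{|\alpha|\leq2k}c_\alpha(y)\partial_y^\alpha$. By the chain rule, $\partial_y^\alpha[G(t,y,V)]$ is the sum of $(\partial_y^\alpha G)(t,y,V)$ and of products
\begin{align*}
\partial_y^{\gamma_1}V\cdots\partial_y^{\gamma_l}V,\qquad l\geq1,\quad|\gamma_i|\geq1,\quad|\gamma_1|+\dots+|\gamma_l|\leq|\alpha|,
\end{align*}
whose coefficients are derivatives of $G$, and so are bounded. There are three cases.

(i) The term $(\partial_y^\alpha G)(t,y,V)$ is at most $C|V|$ in size, because $G(t,y,0,0)\equiv0$.

(ii) Suppose that all factors of a product have order at most $2k-1$. Only one of them can have order larger than $k$. We estimate a factor of highest order in $L^2$ and the others by $\|V\|_{C^k(M)}\leq C$. The product is therefore bounded in $L^2$ by $C\|V\|_{H^{2k-1}(M)}$.

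(iii) The only term with a factor of order $2k$ is $G_V\cdot\partial_y^\alpha V$, where $|\alpha|=2k$. The sum $\sum_{|\alpha|=2k}c_\alpha\,G_V\cdot\partial_y^\alpha V$ has the same top order part as $A\cdot\nabla^2\Lambda^kv+B\cdot\nabla\Lambda^kv_t$. More precisely, their difference is a linear combination, with bounded coefficients, of $y$-derivatives of $v$ of order at most $2k+1$ and of $y$-derivatives of $v_t$ and $\eta$ of order at most $2k$.

Together with \eqref{eq:sobolev}, this proves \eqref{eq:chain}. Since $\Lambda^k$ commutes with $\Pi_N$, the function $z=\Lambda^kv$ satisfies \eqref{eq:linear} with $\delta=C\|\eta\|_{C^{2k}(Q)}$, and we conclude by Proposition~\ref{prop:linear}.
\end{proof}

\subsection{Passage to the limit and the proof of Theorem \ref{thm:main}}

Smallness of $\eta$ is needed only for $k=k_0$. For larger $k$ the dependence of $C(k,L)$ on $L$ is irrelevant, which is why no tame estimate is required.

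\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sobolev} there is $r\in(0,1]$ such that $\E_{k_0-1}[v]\leq r$ implies $|Jv|\leq\rho/2$. With the constant of Proposition~\ref{prop:nonlinear}, choose $0<\epsilon<\min\{1,\rho\}$ such that $C(k_0,1)\,\epsilon\leq r/2$, and define the open convex set
\begin{align*}
\mathcal U:=\{\eta\in C^\infty(Q)\colon\|\eta\|_{C^{2k_0}(Q)}<\epsilon\}.
\end{align*}
We will meet functions on $Q$ that depend on $N$, on $\eta\in\mathcal U$, and possibly on directions $\zeta_1,\dots,\zeta_j\in C^\infty(Q)$. We call them \emph{uniformly bounded} if they stay in a bounded subset of $C^\infty(Q)$, independent of $N$, whenever $\eta$ and the $\zeta_i$ stay in a bounded set.

\smallskip
\noindent\emph{Step 1: The approximate solutions.}
Let $\eta\in\mathcal U$, and let $v_N$ be the maximal solution of \eqref{eq:galerkin}. On any interval $[0,\tau]$ on which $\E_{k_0-1}[v_N]\leq r$, Proposition~\ref{prop:nonlinear} gives
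\begin{align*}
\E_{k_0-1}[v_N]\leq\E_{k_0}[v_N]\leq r/2 .
\end{align*}
Hence $\E_{k_0-1}[v_N]$, which starts from zero, never reaches $r$. The solution thus stays in a compact subset of the domain of the ordinary differential equation. So it exists on $[0,1]$ and satisfies $|Jv_N|\leq\rho/2$.

By Proposition~\ref{prop:nonlinear} and induction on $k$, each $\E_k[v_N]$ with $k\geq k_0$ is bounded in terms of $k$ and an upper bound for $\|\eta\|_{C^{2k}(Q)}$. Higher time derivatives are then bounded in every $H^s(M)$ by induction on $l$, because the right-hand side of
\begin{align*}
\partial_t^{l+2}v_N=\Pi_N\,\partial_t^l\big[G(t,y,Jv_N,\eta)\big]
\end{align*}
contains at most $l+1$ time derivatives of $v_N$. Therefore $\Phi_N(\eta):=v_N$ is uniformly bounded.

\smallskip
\noindent\emph{Step 2: Convergence.}
By the Arzel\`a--Ascoli theorem, every subsequence of $(v_N)$ has a further subsequence that converges in $C^\infty(Q)$. The projections $\Pi_N$ have norm one and tend strongly to the identity on $L^2(M)$. So any limit $v$ solves \eqref{eq:evolution}, with $v(0)=v_t(0)=0$ and $|Jv|\leq\rho/2$. If $v$ and $\tilde v$ are two such limits, then $z=v-\tilde v$ satisfies
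\begin{align*}
z_{tt}=\Big(\int_0^1G_p(t,y,J\tilde v+\theta Jz,\eta)\,\dd\theta\Big)\cdot Jz .
\end{align*}
This has the form \eqref{eq:linear} with $N=\infty$ and $\delta=0$, and hence $z=0$. Thus the whole sequence $\Phi_N(\eta)$ converges in $C^\infty(Q)$ to a solution $\Phi(\eta)$ of \eqref{eq:evolution} with zero Cauchy data. Note that $\Phi(0)=0$.

\smallskip
\noindent\emph{Step 3: Derivatives with respect to $\eta$.}
Solutions of ordinary differential equations depend smoothly on parameters. Hence $\Phi_N(\eta+\sum_i s_i\zeta_i)$ is smooth in $(s,t,y)$ for small $s\in\mathbb R^j$, and
\begin{align*}
z:=\Phi_N^{(j)}(\eta;\zeta_1,\dots,\zeta_j)=\partial_{s_1}\cdots\partial_{s_j}\big|_{s=0}\,\Phi_N\Big(\eta+\sum_is_i\zeta_i\Big)
\end{align*}
exists and is multilinear in the $\zeta_i$. We show by induction on $j$ that $z$ is uniformly bounded. The case $j=0$ is Step 1. For $j\geq1$, differentiating \eqref{eq:galerkin} gives
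\begin{align*}
z_{tt}=\Pi_N\big(G_p(t,y,Jv_N,\eta)\cdot Jz+F\big),\qquad z(t)\in X_N,\qquad z(0)=z_t(0)=0 .
\end{align*}
Here $F$ is a polynomial in the $\zeta_i$ and in terms $J\Phi_N^{(l)}$ with $l<j$, whose coefficients are derivatives of $G$ at $(t,y,Jv_N,\eta)$. So $F$ and the coefficient $G_p$ are uniformly bounded. By the Leibniz rule, for each $k\geq 0$ the function $\Lambda^kz$ satisfies \eqref{eq:linear} with $\|f\|_0\leq C_k(\E_k[z]+1)$, where $C_k$ depends only on $k$, $j$ and the bounded set that contains $\eta$ and the $\zeta_i$. Proposition~\ref{prop:linear} now bounds every $\E_k[z]$, and the equation bounds the higher time derivatives as in Step 1.

\smallskip
\noindent\emph{Step 4: Smoothness of $\Phi$.}
By Step 3, for $s$ in a small closed cube, all derivatives of $\Phi_N(\eta+\sum_is_i\zeta_i)$ in $(s,t,y)$ are bounded independently of $N$. These functions converge pointwise by Step 2, so by the Arzel\`a--Ascoli theorem they converge with all their derivatives. It follows that $\Phi^{(j)}=\lim_N\Phi_N^{(j)}$ exists in $C^\infty(Q)$, is multilinear in the directions, and is bounded on bounded sets.

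To prove continuity, regard $\Phi^{(j)}$ as a function of $\xi=(\eta,\zeta_1,\dots,\zeta_j)$. By multilinearity, its derivative at $\xi$ in a direction $\xi'$ is a sum of one value of $\Phi^{(j+1)}$ and $j$ values of $\Phi^{(j)}$. This derivative is therefore bounded when $\xi$ and $\xi'$ are. Now let $\xi_i\to\xi$ with $\xi_i\neq\xi$. Following a standard device in Fr\'echet spaces (see \cite{KM}), set
\begin{align*}
\mu_i:=\sum_{k\geq0}2^{-k}\min\{1,\|\xi_i-\xi\|_{C^k(Q)}\}\longrightarrow0 .
\end{align*}
For each $k$ we have $\|\xi_i-\xi\|_{C^k(Q)}\leq2^k\mu_i$ once $i$ is large, so the directions $(\xi_i-\xi)/\mu_i$ form a bounded set. Integrating along the segment from $\xi$ to $\xi_i$, we get
\begin{align*}
\|\Phi^{(j)}(\xi_i)-\Phi^{(j)}(\xi)\|_{C^k(Q)}\leq C_k\,\mu_i\longrightarrow0\qquad\text{for every }k .
\end{align*}
Thus $\Phi\colon\mathcal U\to C^\infty(Q)$ is smooth.

\smallskip
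Finally, for $\eta$ in the neighborhood $\Ext^{-1}(\mathcal U)$ of zero in $C^\infty(\Omega)$, we set
\begin{align*}
u_\eta:=\uS+\Phi(\Ext\eta)\big|_\Omega .
\end{align*}
By Proposition~\ref{prop:form}, $u_\eta$ solves \eqref{eq:main}. It has the required Cauchy data, because $\Phi(\Ext\eta)$ and all its first derivatives vanish on $\{t=0\}\supset\Sigma_0$. Extension and restriction are continuous linear maps, so $\eta\mapsto u_\eta$ is smooth.
\end{proof}

\section{Conclusion and perspectives}

The Gauss curvature operator enters the proof only through Proposition~\ref{prop:form}. Everything after that holds for any equation \eqref{eq:evolution} that satisfies \eqref{eq:structure}. In particular, the case $n=2$ needs no separate treatment, and the conformal metric that turns the linearized operator into a geometric wave operator in \cite{FK} is not needed for the local theory.

Our argument is not designed to be quantitative. We have not optimized $k_0$, and we have not tracked the tame bounds on the solution map that the Nash--Moser theorem provides beyond the statement of Theorem~\ref{thm:main}. The proof also relies on the compactness of $\Omega$. It therefore does not address the question, raised in \cite{FK}, of perturbing the curvature of an entire graph.

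\end{document}
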